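# Sharp moment conditions for sup-norm estimation of the covariance kernel under synchronous design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine minimax rates in the supremum norm for estimating a covariance kernel from $n$ noisy curves observed at $p$ common design points, when the process $Z$ and the errors satisfy only moment conditions. The kernel is $\gamma$-Hölder smooth above the diagonal. Berger and Holzmann found the optimal rate for sub-Gaussian errors and Hölder continuous sample paths. We remove both assumptions and characterize when their rate persists. If $\sup_x\mathbb E\,\Phi(|Z(x)|)$ is bounded and the errors are i.i.d. with bounded $r$-th moment, it persists if and only if $\int_1^\infty t^3/\Phi(t)\,dt<\infty$ and either $r\ge2$ or $\gamma\le1$. When the integral diverges we find the exact loss. For instance, the optimal rate for dense designs is $\sqrt{\log n/n}$ for $\Phi(t)=t^4$ and $\sqrt{\log\log n/n}$ for $\Phi(t)=t^4\log(e+t)$. For martingale difference errors we give matching upper and lower bounds for all $1<r\le 2$, attained without knowledge of $\gamma$ or $\Phi$. For Gaussian processes, i.i.d. errors need no moments at all.

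*Keywords.* Chaining, covariance kernel, functional data, heavy tails, optimal rates of convergence, supremum norm

## 1 Introduction

Much of functional data analysis starts from an estimate of the covariance kernel. Error bounds in the supremum norm are especially useful, since they carry over to the variance function and to the principal component functions (Holzmann and Wilk, 2026). The kernel is quadratic in the process, so such bounds are sensitive to the tails of the data.

For random designs, Li and Hsing (2010) and Zhang and Wang (2016) prove uniform rates under moment assumptions. These contain a logarithmic factor even for densely observed curves. Recent minimax results in $L_2$ include Gupta and Sriperumbudur (2026) and Yan and Yao (2026). Shao and Yao (2023) treat heavy tails by estimating a robust substitute for the covariance.

For synchronous designs (Cai and Yuan, 2011), Berger and Holzmann (2024) show that the optimal sup-norm rate for a kernel of smoothness $\gamma$ is

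$$
b_{n,p}=\max\Big(p^{-\gamma},\ \Big(\frac{\log(np)}{np}\Big)^{\frac{\gamma}{2\gamma+1}},\ n^{-1/2}\Big). \tag{1}
$$

They point out two costs of their result. The one-dimensional middle term is obtained for sub-Gaussian errors. The last term, free of logarithms, is obtained for Hölder continuous paths whose Hölder constant has a fourth moment.

In this paper we determine what is needed for (1), and what replaces it otherwise.

- A bounded variance of the errors suffices, and the errors may be martingale differences depending on the curve. In this model we also find the optimal rate for moments of order $1<r<2$.
- The paths need no regularity. Under a bound on $\sup_x\mathbb E\,\Phi(|Z(x)|)$ we find the exact replacement for the term $n^{-1/2}$. It is of order $n^{-1/2}$ precisely when $\int_1^\infty t^3/\Phi(t)\,dt<\infty$.
- For i.i.d. errors and $\gamma\le1$, a moment of any positive order suffices. For $\gamma>1$, no moment of order below two does. For Gaussian processes no moment of the errors is required, whatever the value of $\gamma$.

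Our estimator is a sum of trimmed means along a chain of grids. Chaining robust scalar estimators is an idea of Bartl and Mendelson (2025). They treat error-free observations and assume that the $L_4$- and $L_2$-norms of increments are equivalent, which our classes do not satisfy. For trimmed means see Lugosi and Mendelson (2021) and Oliveira and Resende (2023). To reach the integral test we use that the trimmed mean is almost linear on bounded summands, so that the bounded part of the process telescopes along the chain. The matching lower bound accumulates errors from about $\log\log n$ scales at a single point.

Section 2 introduces the model and the estimator. Section 3 contains the upper and lower bounds. Section 4 treats unknown smoothness and i.i.d. errors without a variance. Section 5 concludes, and the proofs are in Section 6.

We write $\lesssim$ for an inequality up to a constant that depends only on the fixed parameters of the classes, of Assumption 1 and of the estimator, and $\simeq$ if it holds in both directions. The $L_r$-norm of a random variable is $\|\cdot\|_r$, and $|u|$ is the maximum norm of a vector. The average of the entries of a vector $\xi$ is $\bar\xi$. A bandwidth is dyadic if it is a power of $1/2$.

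## 2 The model, moment classes and chained estimators

We observe

$$
Y_{i,j}=\mu(x_j)+Z_i(x_j)+\epsilon_{i,j},\qquad i=1,\dots,n,\quad j=1,\dots,p, \tag{2}
$$

where $x_1<\dots<x_p$ are known points in $[0,1]$ and $\mu$ is arbitrary. The rows $(Z_i,\epsilon_{i,1},\dots,\epsilon_{i,p})$ are independent. Each $Z_i$ is a copy of a centered process $Z$ with kernel $\Gamma(x,y)=\mathbb E[Z(x)Z(y)]$.

As in Mohammadi and Panaretos (2024) and Berger and Holzmann (2024), smoothness is imposed only on $T=\{(x,y):0\le x\le y\le1\}$. With $k$ the largest integer strictly below $\gamma$, the class $\mathcal H_T(\gamma,L)$ consists of the functions $f$ with

$$
\max_{s_1+s_2\le k}\sup_{u\in T}|D^{\mathbf s}f(u)|+\max_{s_1+s_2=k}\sup_{u\ne v\in T}\frac{|D^{\mathbf s}f(u)-D^{\mathbf s}f(v)|}{|u-v|^{\gamma-k}}\le L .
$$

**Processes.** A *moment function* is either $\Phi(t)=t^q$ with $2<q<4$, or $\Phi(t)=t^4\lambda(t)$ with $\lambda:[0,\infty)\to[0,\infty)$ nondecreasing and $\lambda(1)>0$. For $C_Z>0$ and $0<\beta\le1$ put

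$$
\begin{aligned}
\mathcal P_\Phi&=\{Z:\ \Gamma\in\mathcal H_T(\gamma,L),\ \sup\nolimits_x\mathbb E\,\Phi(|Z(x)|)\le C_Z\},\\
\mathcal P_\beta&=\{Z:\ \Gamma\in\mathcal H_T(\gamma,L),\ \|Z(0)\|_4\le C_Z,\ \|Z(x)-Z(y)\|_4\le C_Z|x-y|^\beta\ \text{for all }x,y\}.
\end{aligned}
$$

For suitable $\beta$ and $C_Z$, the class $\mathcal P_\beta$ contains both classes in Theorem 1 of Berger and Holzmann (2024).

**Errors.** Let $\mathcal F_{i,j}$ be generated by $Z_i,\epsilon_{i,1},\dots,\epsilon_{i,j}$, and fix $\sigma>0$. For $1<r\le2$, the class $\mathcal E_r$ consists of all errors with

$$
\mathbb E[\epsilon_{i,j}\mid\mathcal F_{i,j-1}]=0,\qquad \mathbb E[|\epsilon_{i,j}|^r\mid\mathcal F_{i,j-1}]\le\sigma^r .
$$

For $r>0$, the class $\mathcal E_r^{\rm iid}$ consists of i.i.d. errors, independent of the $Z_i$, with $\mathbb E|\epsilon_{i,j}|^r\le\sigma^r$. The minimax risk is

$$
\mathcal R_{n,p}(\mathcal P,\mathcal E)=\inf_{\hat G}\ \sup_{\mu,\ Z\in\mathcal P,\ \epsilon\in\mathcal E}\mathbb E\|\hat G-\Gamma\|_\infty .
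$$

**Assumption 1 (Design).** Every open subinterval of $[0,1]$ of length $c_0/p$ contains a design point.

This follows from the conditions (W1) and (W2) that Berger and Holzmann impose on their weights.

**Removing the mean.** The $\lfloor n/2\rfloor$ rows $(Y_{2i,j}-Y_{2i-1,j})/2$ follow (2) with $\mu=0$ and kernel $\Gamma/2$. They satisfy the same assumptions, with $C_Z$ and $\sigma^r$ at most doubled, and i.i.d. errors become symmetric. We therefore describe and analyse all estimators for $\mu=0$. In general they are applied to these differences and multiplied by two.

**Smoothing.** Fix an integer $\ell$ with $1/\ell\le\gamma\le\ell$ and set $c_1=(4\ell+2)c_0$. For dyadic $h\in[c_1/p,1]$ let $m=\lfloor ph/c_1\rfloor$. Divide $[0,1]$ into *cells* $[(l-1)h,lh)$, the last of which includes $1$.

Cut each half of each cell into $2\ell+1$ equal open intervals, and choose $m$ design points in each odd-numbered interval. Arrange these points in $m$ disjoint tuples, each with one point from each of the $\ell+1$ intervals. Let $\sum_jw_j^-(x)f(x_j)$ be the average of the values at $x$ of the $m$ Lagrange interpolants of $f$ on the tuples in the left half of the cell of $x$. Define $w_j^+(x)$ in the same way from the right half.

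At most $(\ell+1)m$ weights of either kind are nonzero. The nodes in a tuple are $h/(4\ell+2)$-separated, so $|w_j^\pm|\lesssim1/m$, and $|(w_j^\pm)'|\lesssim1/(mh)$ within each cell. For $u=(x,y)\in T$ set

$$
X_i(u)=X_i(u;h)=\Big(\sum_jw^-_j(x)Y_{i,j}\Big)\Big(\sum_kw^+_k(y)Y_{i,k}\Big). \tag{3}
$$

Every index in the first factor is smaller than every index in the second.

**Chaining.** For $\xi\in\mathbb R^n$ with order statistics $\xi_{(i)}$, define

$$
\operatorname{tm}_k(\xi)=\frac1n\sum_{k<i\le n-k}\xi_{(i)},
$$

an empty sum being zero. For $s\ge0$ let $N_s=2^{2^s}$ and $k_s=2^{s+4}$. Let $\pi_s$ round both coordinates of $u$ down to multiples of $1/N_s$. The grids $T_s=\pi_sT\subset T$ are nested and have at most $N_s^4=2^{k_s/4}$ points. Let $S$ be the first index with $N_S\ge n^\ell$, so that $N_S\le n^{2\ell}$ and $2^S\simeq\log n$. With $X(u)=(X_i(u))_{i\le n}$ and $X(\pi_{-1}u)=0$, our estimator is

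$$
\hat\Gamma(u;h)=\sum_{s=0}^S\operatorname{tm}_{k_s}\big(X(\pi_su)-X(\pi_{s-1}u)\big),\qquad u\in T, \tag{4}
$$

extended to $[0,1]^2$ by symmetry.

## 3 Optimal rates of convergence under moment conditions

Let $\Lambda_n=\int_1^n t^3/\Phi(t)\,dt$ and

$$
\rho_n=\begin{cases}(\log n/n)^{1-2/q}&\text{for }\mathcal P_\Phi\text{ with }\Phi(t)=t^q,\ 2<q<4,\\ (\Lambda_n/n)^{1/2}&\text{for }\mathcal P_\Phi\text{ with }\Phi(t)=t^4\lambda(t),\\ n^{-1/2}&\text{for }\mathcal P_\beta.\end{cases}
$$

With $\alpha=1-1/r$, set

$$
v_h=\Big(\frac{\log n}{nph}\Big)^\alpha,\qquad a_{n,p}=\max\Big(p^{-\gamma},\ \Big(\frac{\log(np)}{np}\Big)^{\frac{\alpha\gamma}{\alpha+\gamma}},\ \rho_n\Big).
$$

### 3.1 Upper bounds

**Theorem 1.** Let $\mathcal P$ be $\mathcal P_\Phi$ or $\mathcal P_\beta$, let $1<r\le2$, and suppose that Assumption 1 holds. For $n\ge4$ and all dyadic $h\in[c_1/p,1]$,

$$
\sup_{\mu,\ Z\in\mathcal P,\ \epsilon\in\mathcal E_r}\mathbb E\|\hat\Gamma(\cdot;h)-\Gamma\|_\infty\lesssim\max(h^\gamma,v_h,\rho_n).
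$$

In particular, the choice $h\simeq\max\big(c_1/p,(\log n/(np))^{\alpha/(\alpha+\gamma)}\big)$ gives $\mathcal R_{n,p}(\mathcal P,\mathcal E_r)\lesssim a_{n,p}$.

The proof is in Section 6.2. If $p$ is too small for an admissible bandwidth to exist, the zero estimator has risk $\lesssim p^{-\gamma}$, and we disregard this case from now on.

### 3.2 Lower bounds

**Theorem 2.** Let $\mathcal P$ be $\mathcal P_\Phi$, or $\mathcal P_\beta$ with $\beta\le\gamma$, and let $1<r\le2$. There is an $n_0$ such that for all $n\ge n_0$, all $p$ and every design,

$$
\mathcal R_{n,p}(\mathcal P,\mathcal E_r)\gtrsim a_{n,p}.
$$

For $r=2$ this holds already for i.i.d. $\mathcal N(0,\sigma^2)$ errors. The lower bound $\rho_n$ holds even if the full paths are observed without errors.

The proof is in Section 6.3.

**Remark 1 (Comments on the rates).** For $\mathcal P_\beta$ and $r=2$ we have $a_{n,p}=b_{n,p}$. Thus the rate of Berger and Holzmann holds over their classes of processes as soon as the errors have bounded variance. Without regularity of the paths, the term $\rho_n$ has the following orders.

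| $\Phi(t)$ | $\rho_n$ |
|---|---|
| $t^q$, $\ 2<q\le4$ | $(\log n/n)^{1-2/q}$ |
| $t^4\log^a(e+t)$, $\ 0<a<1$ | $((\log n)^{1-a}/n)^{1/2}$ |
| $t^4\log(e+t)$ | $(\log\log n/n)^{1/2}$ |
| $t^4\log^a(e+t)$ with $a>1$, or $t^q$ with $q>4$ | $n^{-1/2}$ |

So the logarithmic factor in the dense regime cannot be avoided under a fourth moment bound, and it disappears under any higher moment.

## 4 Extensions to unknown smoothness and errors without a variance

### 4.1 Unknown smoothness

The estimator (4) does not use $\Phi$, $\beta$ or $C_Z$. The bandwidth can be selected by the method of Lepski (1990).

Let $h_-$ be the smallest dyadic number that is at least $\max(c_1/p,n^{-\ell})$. Let $H$ consist of $h_-$ and all dyadic numbers in $[h_-,n^{-\alpha/(2\ell+2)}]$, and put $h_+=\max H$. Define

$$
\begin{aligned}
\tilde\Gamma_h(u)&=\hat\Gamma(u;h_+)+\operatorname{tm}_{2k_S}\big(X(\pi_Su;h)-X(\pi_Su;h_+)\big),\\
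\hat h&=\max\{h\in H:\ \|\tilde\Gamma_h-\tilde\Gamma_{h'}\|_\infty\le4C_Lv_{h'}\text{ for all }h'\in H,\ h'\le h\}.
\end{aligned}
$$

**Theorem 3.** Let Assumption 1 hold and let $C_L$ be sufficiently large, depending only on $\ell,c_0,L,\sigma,r$. Then $\tilde\Gamma_{\hat h}$ has maximal risk $\lesssim a_{n,p}$ in the setting of Theorem 1, for every $\gamma\in[1/\ell,\ell]$ and every class $\mathcal P_\Phi$ or $\mathcal P_\beta$.

### 4.2 Independent errors without a variance

For $r<2$, the lower bound in Theorem 2 uses errors that depend on the curve. For i.i.d. errors the answer depends on the smoothness.

**Theorem 4.** Let $0<r<2$.

(i) If $\gamma\le1$ and Assumption 1 holds, then for large $n$

$$
\mathcal R_{n,p}(\mathcal P_\Phi,\mathcal E_r^{\rm iid})\simeq\max(b_{n,p},\rho_n).
$$

The upper bound also holds for $\mathcal P_\beta$.

(ii) Let $\gamma>1$, $p=\lceil n^{1/(2\gamma)}\log n\rceil$ and $x_j=(j-1/2)/p$. Then $\mathcal R_{n,p}(\mathcal P_\Phi,\mathcal E_r^{\rm iid})/b_{n,p}\to\infty$ for every moment function $\Phi$.

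The reason for (ii) is that a kernel with a kink on the diagonal can conceal isolated spikes of $Z$ with variance of order $1/p$. Heavy-tailed errors mask these spikes, which matters when $1/p$ is much larger than $p^{-\gamma}$.

**Corollary 5.** Let $x_j=(j-1/2)/p$, let $\Phi$ be a moment function and let $r>0$. The bound $\mathcal R_{n,p}(\mathcal P_\Phi,\mathcal E_r^{\rm iid})\lesssim b_{n,p}$ holds for all $n\ge4$ and all $p$ if and only if

$$
\int_1^\infty\frac{t^3}{\Phi(t)}\,dt<\infty\qquad\text{and}\qquad\big(r\ge2\ \text{ or }\ \gamma\le1\big).
$$

*Proof.* The integral is finite exactly when $\rho_n\lesssim n^{-1/2}$. Sufficiency follows from Theorem 1, after absorbing the mean of the errors into $\mu$, and from Theorem 4(i). Necessity follows from Theorem 2 with $p$ large, and from Theorem 4(ii). ∎

**Theorem 6.** Let Assumption 1 hold and let $\gamma>0$. There is an estimator with risk $\lesssim b_{n,p}$, uniformly over all $\mu$, all Gaussian $Z$ with $\Gamma\in\mathcal H_T(\gamma,L)$, and all i.i.d. errors independent of the $Z_i$ with $\mathbb P(|\epsilon_{i,j}|>\sigma)\le1/4$.

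This matches the lower bound $b_{n,p}$ for Gaussian processes with Gaussian errors in Theorem 2 of Berger and Holzmann (2024). Theorems 3, 4 and 6 are proved in Sections 6.4 to 6.6.

## 5 Conclusions and discussion

Neither sub-Gaussian errors nor regular paths are needed for the rate (1), and Corollary 5 gives the exact moment requirements. For martingale difference errors the minimax rate is determined for all $\gamma$, all moment functions and all $1<r\le2$.

One rate remains open. For i.i.d. errors with $r<2$ and $\gamma>1$ we prove that (1) fails over $\mathcal P_\Phi$, but we do not determine what replaces it. We also have not derived a limit distribution for (4), which would be needed for confidence bands.

## 6 Proofs

In the upper bounds we take $\mu=0$ and $n\ge2$. Sections 6.1 and 6.2 use $\Gamma(x,y)=\mathbb E[Z(x)Z(y)]$, but not that $Z$ is centered. Let $\psi_\tau(t)=\max(-\tau,\min(t,\tau))$.

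### 6.1 Trimmed means

For a random variable $\xi$ define the subadditive functional

$$
\omega_k(\xi)=\inf\big\{\|\xi'\|_1+\sqrt{k/n}\,\|\xi''\|_2:\ \xi=\xi'+\xi''\big\}.
$$

Splitting according to whether $|\xi|$ exceeds $\|\xi\|_r(n/k)^{1/r}$ gives

$$
\omega_k(\xi)\le2(k/n)^{1-1/r}\|\xi\|_r,\qquad1\le r\le2. \tag{5}
$$

**Lemma 1.** (i) For $a,b\in\mathbb R^n$ we have $|\operatorname{tm}_k(a+b)-\bar a-\operatorname{tm}_k(b)|\le2k|a|/n$.

(ii) Let $k\ge16$ and $M\le2^{k/4}$. For $l\le M$, let $\xi^l$ be a random vector with independent coordinates and $\max_i\omega_k(\xi_i^l)\le\omega^l$. There are an absolute constant $C_*$ and a random variable $\Theta\ge0$ with $\mathbb E\Theta\le C_*2^{-k}$ such that

$$
|\operatorname{tm}_k(\xi^l)-\mathbb E\bar\xi^l|\le(C_*+\Theta)\,\omega^l\qquad\text{for all }l.
$$

*Proof.* (i) This is clear if $2k\ge n$. Otherwise $n\operatorname{tm}_k$ is the full sum minus $2k$ order statistics, and adding $a$ moves each order statistic by at most $|a|$.

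(ii) Fix $l$ with $\omega^l>0$ and put $\omega=2\omega^l$. Write $\xi_i=\xi_i'+\xi_i''$ with $\|\xi_i'\|_1\le\omega$ and $\|\xi_i''\|_2^2\le\omega^2n/k$. For $t\ge1$ let $\tau=t\omega n/k$ and $a_i=\psi_\tau(\xi_i)$. Then

$$
\begin{aligned}
\mathbb P(|\xi_i|>\tau)&\le2\omega/\tau+4\|\xi_i''\|_2^2/\tau^2\le6k/(nt),\\
\mathbb E|\xi_i-a_i|&\le\omega+\|\xi_i''\|_2^2/\tau\le2\omega,\\
\mathbb Ea_i^2&\le2\tau\omega+2\|\xi_i''\|_2^2\le4\tau\omega .
\end{aligned}
$$

Except with probability $\binom nk(6k/(nt))^k\le(6e/t)^k$, the vector $\xi-a$ has fewer than $k$ nonzero entries. Then $\operatorname{tm}_k(\xi-a)=0$, and (i) gives $|\operatorname{tm}_k(\xi)-\bar a|\le2t\omega$. By Bernstein's inequality, $\mathbb P(|\bar a-\mathbb E\bar a|>t^2\omega)\le2e^{-kt/10}$. Hence

$$
\mathbb P\big(|\operatorname{tm}_k(\xi)-\mathbb E\bar\xi|>5t^2\omega\big)\le3(6e/t)^k .
$$

So $W=\max_l|\operatorname{tm}_k(\xi^l)-\mathbb E\bar\xi^l|/(10(6e)^2\omega^l)$ satisfies $\mathbb P(W>y)\le3(\sqrt2/y)^{k/2}$ for $y\ge1$. Integration gives $\mathbb E(W-6)_+\le3\cdot2^{-k}$, which proves the claim. ∎

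### 6.2 Proof of Theorem 1

The weights $w_{j,k}(u)=w_j^-(x)w_k^+(y)$ have the following properties for some constant $C_w$. Lemmas 2 and 3 use nothing else about them.

- **(A1)** $w_{j,k}(u)=0$ unless $j<k$, $x_j$ is in the cell of $x$, and $x_k$ is in the cell of $y$.
- **(A2)** $\sum|w_{j,k}(u)|\le C_w$, and $\sum w_{j,k}(u)f(x_j,x_k)=f(u)$ for polynomials $f$ of degree below $\gamma$.
- **(A3)** $\sum|w_{j,k}(u)-w_{j,k}(u')|\le C_w|u-u'|/h$ if $u$ and $u'$ lie in the same pair of cells.

Let $P(u)=\sum w_{j,k}(u)Z(x_j)Z(x_k)$ and $Z^{\otimes2}(u)=Z(x)Z(y)$. Define $P_i$ in the same way from $Z_i$. Taylor's formula on the convex set $T$ gives

$$
|\mathbb EP(u)-\Gamma(u)|\lesssim h^\gamma,\qquad|\Gamma(u)-\Gamma(\pi_Su)|\lesssim N_S^{-1/\ell}\le1/n. \tag{6}
$$

**Lemma 2.** Let $(\nu,b)=(1,1/(2\ell))$. For $\mathcal P_\beta$ we may also take $(\nu,b)=(2,\beta)$. Then

$$
\|P(u)-Z^{\otimes2}(u)\|_\nu\lesssim h^b,\qquad\|P(u)-P(\pi_su)\|_\nu\lesssim N_s^{-b}. \tag{7}
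$$

For $\mathcal P_\Phi$ with $\Phi(t)=t^4\lambda(t)$, the variable $\tilde P=P(u)/(2C_w)$ satisfies

$$
\mathbb E\big[\tilde P^2\lambda(|\tilde P|^{1/2})\big]\le2C_Z. \tag{8}
$$

*Proof.* We have $\mathbb EZ(x)^2\le L$ and

$$
\mathbb E(Z(x)-Z(y))^2\le2L|x-y|^{\min(\gamma,1)}. \tag{9}
$$

By the Cauchy–Schwarz inequality, $\|Z^{\otimes2}(u)-Z^{\otimes2}(u')\|_\nu\lesssim|u-u'|^b$. This gives the first bound in (7), and the second one if $1/N_s>h$.

If $1/N_s\le h$, then $u$ and $u'=\pi_su$ lie in the same pair of cells, because $h$ is dyadic. Since

$$
P(u)-P(u')=\sum\big(w_{j,k}(u)-w_{j,k}(u')\big)\big(Z(x_j)Z(x_k)-Z^{\otimes2}(u)\big),
$$

its norm is $\lesssim h^{b-1}/N_s\le N_s^{-b}$.

For (8) put $\Psi(t)=\Phi(\sqrt t)$. Since $\Psi(t)/t$ is nondecreasing, $\Psi_0(t)=\int_0^t\Psi(z)z^{-1}dz$ is convex and $\Psi(t/2)\le\Psi_0(t)\le\Psi(t)$. Jensen's inequality yields

$$
\mathbb E\Psi(|\tilde P|)\le\mathbb E\Psi_0(|P(u)|/C_w)\le\max_{j,k}\mathbb E\Psi(|Z(x_j)Z(x_k)|)\le2C_Z.\qquad∎
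$$

**Lemma 3.** Let $X_i(u)=P_i(u)+R_i(u)$, where the pairs $(Z_i,R_i)$ are independent, and define $\hat\Gamma$ by (4). Then

$$
\mathbb E\max_{u\in T_S}|\hat\Gamma(u)-\mathbb E\bar X(u)|\lesssim\rho_n+\sum_{s=0}^S\max_{i,u}\omega_{k_s}(R_i(u)).
$$

*Proof.* For a family $\xi_i(u)$, independent over $i$, write $\Delta_s\xi(u)=\xi(\pi_su)-\xi(\pi_{s-1}u)$, with $\xi(\pi_{-1}u)=0$. This depends on $u$ only through $\pi_su$. Lemma 1(ii) therefore gives

$$
\mathbb E\max_{u\in T_S}\Big|\sum_s\operatorname{tm}_{k_s}(\Delta_s\xi(u))-\mathbb E\bar\xi(u)\Big|\lesssim\sum_s\max_{i,u}\omega_{k_s}(\Delta_s\xi_i(u)). \tag{10}
$$

In two of the three cases we take $\xi=X$. For $\Phi(t)=t^q$ we have $\|P(u)\|_{q/2}\lesssim1$, so by (5) the contribution of $P$ is $\lesssim\sum_s(2^s/n)^{1-2/q}\lesssim\rho_n$. For $\mathcal P_\beta$, it follows from (7) and $\|P(u)\|_2\lesssim1$ that this contribution is $\lesssim\sum_s(2^s/n)^{1/2}N_s^{-\beta/2}\lesssim n^{-1/2}$.

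Now let $\Phi(t)=t^4\lambda(t)$. By homogeneity we may assume that (8) holds for $P(u)$ itself. Put $t_s=N_s^{1/(16\ell)}$ and $\tau_s=t_s^2$, so that $\tau_S\le n^{1/4}$. Since $\lambda$ is monotone and $\sqrt{t_s}=t_{s-1}$,

$$
\sum_{s=0}^S\frac{2^s}{\lambda(t_s)}\lesssim\sum_{s=0}^S\int_{\sqrt{t_s}}^{t_s}\frac{dt}{t\lambda(t)}\le\Lambda_n. \tag{11}
$$

Let $B_i(u)=\psi_{\tau_S}(P_i(u))$. By Lemma 1(i) and telescoping, for $u\in T_S$,

$$
\Big|\hat\Gamma(u)-\bar B(u)-\sum_s\operatorname{tm}_{k_s}\big(\Delta_s(X-B)(u)\big)\Big|\lesssim\frac{2^S\tau_S}n\lesssim n^{-1/2}.
$$

Apply (10) to $X-B=R+(P-B)$. By (8), $\|P_i(u)-B_i(u)\|_2^2\lesssim1/\lambda(t_S)$. Hence $P-B$ contributes $\lesssim(2^S/(n\lambda(t_S)))^{1/2}$, which is $\lesssim\rho_n$ by (11).

It remains to bound $\bar B-\mathbb E\bar B$. Dropping the index $i$, write $B(u)=\sum_{s=0}^Sf_{s,u}$, where $f_{0,u}=\psi_{\tau_0}(P(\pi_0u))$ and

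$$
f_{s,u}=\psi_{\tau_s}(P(\pi_su))-\psi_{\tau_{s-1}}(P(\pi_{s-1}u)),\qquad s\ge1.
$$

At level $s$ there are at most $N_s^4$ such variables, each bounded by $2\tau_s$. Let $\Theta$ be the smallest number such that

$$
|\bar f_{s,u}-\mathbb Ef_{s,u}|\le\Theta\big(\sqrt{2^s/n}\,\|f_{s,u}\|_2+2^s\tau_s/n\big)\qquad\text{for all }s,u. \tag{12}
$$

Bernstein's inequality gives $\mathbb P(\Theta>t)\le\sum_s2N_s^4e^{-ct2^s}$ for $t\ge1$, with an absolute $c>0$. Thus $\mathbb E\Theta\lesssim1$.

For $s\ge1$ put $d_s(u)=\psi_{\tau_s}(P(u))-\psi_{\tau_{s-1}}(P(u))$. By (7),

$$
\|\psi_{\tau_s}(P(u))-\psi_{\tau_s}(P(\pi_su))\|_2^2\le2\tau_s\|P(u)-P(\pi_su)\|_1\lesssim\tau_s^{-3}.
$$

Hence $\|f_{s,u}\|_2\lesssim\|d_s(u)\|_2+1/\tau_{s-1}$. Moreover $\sum_s|d_s(u)|\le|P(u)|$, and $d_s(u)=0$ unless $|P(u)|>\tau_{s-1}$. So (8) implies $\sum_{s\ge1}\lambda(t_{s-1})\|d_s(u)\|_2^2\le2C_Z$. The Cauchy–Schwarz inequality and (11) now give

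$$
\sum_{s=1}^S2^{s/2}\|d_s(u)\|_2\lesssim\Lambda_n^{1/2}\qquad\text{for every }u.
$$

Summing (12) over $s$ and using $\Lambda_n\ge\Lambda_2>0$, we obtain $\max_u|\bar B(u)-\mathbb E\bar B(u)|\lesssim\Theta\rho_n$. ∎

*Proof of Theorem 1.* For the statistics (3),

$$
R_i(u)=U_i\sum_kw_k^+(y)\epsilon_{i,k}+U_i'\sum_jw_j^-(x)\epsilon_{i,j},
$$

where $U_i=\sum_jw_j^-(x)Y_{i,j}$ and $U_i'=\sum_kw_k^+(y)Z_i(x_k)$ are bounded in $L_r$. The variable $U_i'$ is $\mathcal F_{i,0}$-measurable, and $U_i$ is $\mathcal F_{i,k-1}$-measurable whenever $w_k^+(y)\ne0$. Both terms are therefore sums of martingale differences, and $\mathbb ER_i(u)=0$.

For martingale differences and $1\le r\le2$, von Bahr and Esseen (1965) show that $\mathbb E|\sum d_j|^r\le2\sum\mathbb E|d_j|^r$. Consequently

$$
\|R_i(u)\|_r\le C\sigma(\sqrt L+\sigma)(ph)^{-\alpha}, \tag{13}
$$

with $C$ depending only on $\ell$ and $c_0$. By (5), the sum in Lemma 3 is $\lesssim\sum_s(2^s/(nph))^\alpha\lesssim v_h$. Together with (6) this proves the theorem. ∎

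### 6.3 Proof of Theorem 2

Let $\mathbb P_0$ and $\mathbb P_l$ be laws of the data, possibly augmented by further variables, whose kernels satisfy $\|\Gamma_l-\Gamma_0\|_\infty\ge d$. Let $\bar{\mathbb P}$ be the average of the $\mathbb P_l$. For any estimator, the risk under $\mathbb P_0$ plus the average risk under the $\mathbb P_l$ is at least $d\int\min(d\mathbb P_0,d\bar{\mathbb P})$. Hence

$$
\chi^2(\bar{\mathbb P},\mathbb P_0)\le1\quad\Longrightarrow\quad\text{the maximal risk is at least }d/4. \tag{14}
$$

Throughout, $\mu=0$, $W$ is an independent random sign and $\kappa>0$ is a small constant. Fix a smooth function $0\le\varphi\le1$, supported in $(0,1)$ and equal to one on $[1/4,3/4]$. Let $\varphi_I$ be its rescaling to an interval $I$. Both $\varphi_I(x)$ and $\varphi_I(x)\varphi_I(y)$ have Hölder norm $\lesssim|I|^{-\gamma}$. So for small $\kappa$ the processes

$$
Z=\kappa W(1+g),\qquad g=0\ \text{ or }\ g=\delta\varphi_I,\quad0<\delta\le|I|^\gamma, \tag{15}
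$$

belong to $\mathcal P$. The two kernels are at distance at least $\kappa^2\delta$. Hypotheses of this form, with normal $W$, are used by Berger and Holzmann (2024).

**The terms $p^{-\gamma}$ and $n^{-1/2}$.** Some interval $I$ of length $1/(p+1)$ has no design point in its interior. With $\delta=|I|^\gamma$, the two processes in (15) yield the same data, which gives the bound $p^{-\gamma}$.

Next take $Z=\kappa W\xi$, where $\xi$ is Bernoulli with parameter $1/2$ or $1/2+1/(4\sqrt n)$. Then $\chi^2\le e^{1/4}-1$, and (14) gives the bound $n^{-1/2}$.

**The middle term.** Divide $[0,1]$ into $M$ equal intervals. At least $M/2$ of them have at most $2p/M$ design points in their interior. We use these intervals $I$ as alternatives to $g=0$.

Suppose that the augmented data are equivalent to independent variables $V_{i,j}$ together with an independent ancillary part. Suppose also that the law of $V_{i,j}$ changes only if $g(x_j)\ne0$, and then with $\log(1+\chi^2)\le\chi_*$. The likelihood ratios of different alternatives are then independent under $\mathbb P_0$, so

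$$
\chi^2(\bar{\mathbb P},\mathbb P_0)\le(2/M)\exp(2np\chi_*/M). \tag{16}
$$

We reveal the signs $W_i$ and set $V_{i,j}=W_iY_{i,j}$. For $r=2$ and normal errors we can take $\chi_*=\delta^2/\sigma^2$.

For $r<2$ we use rare large values, as in the scalar lower bounds of Devroye et al. (2016). Let $\nu=(2\delta/\sigma)^{1/\alpha}$ and $A=\delta/\nu$. Take independent $\xi_{i,j}\in\{0,\pm1\}$ with

$$
\mathbb P(\xi_{i,j}=\pm1)=\frac\nu2\Big(1\pm\frac{\kappa g(x_j)}\delta\Big),\qquad\epsilon_{i,j}=W_i\big(A\xi_{i,j}-\kappa g(x_j)\big).
$$

These errors are conditionally centered, with conditional $L_r$-norm at most $2A\nu^{1/r}=\sigma$. Since $V_{i,j}=\kappa+A\xi_{i,j}$, we can take $\chi_*=\nu$.

In both cases $\chi_*\lesssim\delta^{1/\alpha}$. Choose

$$
M=\big\lceil(np/\log(np))^{\alpha/(\alpha+\gamma)}\big\rceil,\qquad\delta=cM^{-\gamma}.
$$

The exponent in (16) is $\lesssim c^{1/\alpha}\log(np)$. For small $c$ and large $n$ the right side of (16) is at most one, and (14) gives the middle term of $a_{n,p}$.

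**The term $\rho_n$ for $\mathcal P_\Phi$.** We perturb the process along a random branch of a tree. Second moment arguments with random paths appear, for a detection problem, in Arias-Castro et al. (2008).

Let $\mathcal I_1$ consist of the four dyadic intervals of length $1/N_1$. Let $\mathcal I_{s+1}$ consist of the dyadic intervals of length $1/N_{s+1}$ that lie in the middle half of a member of $\mathcal I_s$. Then $\operatorname{card}\mathcal I_s=2^{1-s}N_s\ge N_s^{1/2}$.

Suppose that, for finitely many levels $s\ge1$, numbers $A_s\ge1$ and $\nu_s\ge0$ satisfy

$$
\sum_s\nu_s\big(\Phi(A_s)+N_s^{1+\gamma}A_s^2\big)\le\kappa,\qquad n\nu_s\ge\kappa^22^s\ \text{ whenever }\nu_s>0. \tag{17}
$$

We claim that the minimax risk is then at least

$$
\frac\kappa4\sum_sA_s^2\sqrt{2^s\nu_s/n}. \tag{18}
$$

Under $\mathbb P_0$, let $Z=WA_s\varphi_I$ with probability $\nu_s$, for each $s$ and each $I\in\mathcal I_s$, and let $Z=0$ otherwise. For a branch $b=(I_1\supset I_2\supset\cdots)$, define $\mathbb P_b$ by increasing the probability of $I_s$ by

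$$
\theta_s=\kappa\sqrt{2^s\nu_s/n}\le\nu_s,
$$

and decreasing that of $Z=0$ accordingly. Under every hypothesis, (17) shows that $Z=0$ has probability at least $1-2\kappa\ge1/2$, that $\mathbb E\Phi(|Z(x)|)\le2\kappa$, and that $\Gamma$ has Hölder norm $\lesssim\kappa$. So all these processes lie in $\mathcal P_\Phi$. At the midpoint $x$ of the last interval of $b$ we have $\varphi_{I_s}(x)=1$ for all $s$, and hence

$$
\Gamma_b(x,x)-\Gamma_0(x,x)=\sum_sA_s^2\theta_s.
$$

Let $L_b$ be the likelihood ratio of $n$ fully observed paths. If $b$ and $b'$ agree exactly up to level $D$, then

$$
\mathbb E_0[L_bL_{b'}]\le\Big(1+\sum_{1\le s\le D}\frac{\kappa^22^s}n+2\Big(\sum_s\theta_s\Big)^2\Big)^n\le\exp\Big(C\kappa^2+\kappa^2\sum_{1\le s\le D}2^s\Big),
$$

where we used $\nu_s\le1/N_s$. For independent uniform branches, $\mathbb P(D\ge s)\le N_s^{-1/2}$. Therefore

$$
1+\chi^2(\bar{\mathbb P},\mathbb P_0)\le e^{C\kappa^2}\Big(1+\sum_{s\ge1}2^{-2^{s-1}}\big(e^{\kappa^22^{s+1}}-1\big)\Big)\le2
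$$

for small $\kappa$. Now (14) proves (18). Discretizing and adding independent errors of a fixed law cannot reduce the risk. It remains to choose $A_s$ and $\nu_s$.

*The case $\Phi(t)=t^q$.* Use only the largest level $s$ with $N_s^{1+\gamma}\le(n/2^s)^{1-2/q}$. For large $n$ it satisfies $2^s\simeq\log n$. Set $A_s^q=n/2^s$ and $\nu_s=\kappa2^s/(2n)$. Then (17) holds, and (18) is of order $(\log n/n)^{1-2/q}$.

*The case $\Phi(t)=t^4\lambda(t)$.* Put $A_s=N_s^{1+\gamma}$, $e_s=2^s/\lambda(A_s)$ and

$$
\mathcal S=\{s\ge1:\ A_s\le n^{1/7},\ \lambda(A_s)\le A_s\},\qquad\Sigma=\sum_{s\in\mathcal S}e_s\lesssim\log n.
$$

Monotonicity of $\lambda$ gives $\Lambda_n\le7\Lambda_{n^{1/7}}$ and $\int_{A_s}^{A_{s+1}}dt/(t\lambda(t))\lesssim e_s$. The $e_s$ with $\lambda(A_s)>A_s$ have a bounded sum. Hence $\Lambda_n\lesssim1+\Sigma$.

Since the lower bound $n^{-1/2}$ is already proved, we may assume $\Sigma>0$. With $\kappa'=\kappa/(1+1/\lambda(1))$, let

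$$
\nu_s=\frac{\kappa'e_s}{\Sigma\,\Phi(A_s)}\quad\text{for }s\in\mathcal S,\qquad\nu_s=0\quad\text{otherwise}.
$$

The first condition in (17) holds because $A_s^3\le\Phi(A_s)/\lambda(1)$. The second holds for large $n$ because $n\nu_s/2^s\ge\kappa'n^{1/7}/\Sigma$ on $\mathcal S$. The bound (18) equals $(\kappa/4)(\kappa'\Sigma/n)^{1/2}$. Together with the bound $n^{-1/2}$, this gives $\rho_n$. ∎

### 6.4 Proof of Theorem 3

Since $(\log n/(np))^{\alpha/(\alpha+\gamma)}\le n^{-\alpha/(2\ell+2)}$, some $h\in H$ satisfies $h^\gamma+v_h\lesssim a_{n,p}$. If $H$ has one element, Theorem 1 applies. So assume $h_+\le n^{-\alpha/(2\ell+2)}$.

For $h\in H$ let $Q=(P(u;h)-P(u;h_+))/(4C_w)$. We claim that $\omega_{2k_S}(Q)\lesssim\rho_n$. For $\Phi(t)=t^q$ this follows from (5), and for $\mathcal P_\beta$ from $\|Q\|_2\lesssim h_+^\beta$. In the remaining case, (7) gives $\|Q\|_1\lesssim n^{-4c}$ for some $0<c\le1$. Splitting at $|Q|=n^{2c}$ and using (8) for both bandwidths,

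$$
\|Q\|_2^2\lesssim n^{-2c}+1/\lambda(n^c)\lesssim\Lambda_n/\log n,
$$

which proves the claim.

There are at most $N_S^8=2^{2k_S/4}$ pairs $(h,u)\in H\times T_S$. Apply Lemma 1(ii) and (13) to the correction terms, and Lemma 3 to $\hat\Gamma(\cdot;h_+)$. For $C_L$ as in the theorem, we obtain simultaneously for all $h\in H$

$$
\|\tilde\Gamma_h-\Gamma\|_\infty\le Ch^\gamma+C_Lv_h+\Xi,\qquad\text{where }\Xi\ge0,\quad\mathbb E\Xi\lesssim\rho_n+v_{h_+}.
$$

Fix $h\in H$ and put $d=Ch^\gamma+\Xi$. If $\hat h\ge h$, the error of $\tilde\Gamma_{\hat h}$ is at most $5C_Lv_h+d$. If $\hat h<h$, then $2\hat h\le h$ was rejected, so $4C_Lv_{h'}<2d+2C_Lv_{h'}$ for some $h'\le\hat h$. Thus $C_Lv_{\hat h}<d$, and the error is at most $2d$. Since $v_{h_+}\le v_h$, the risk is $\lesssim h^\gamma+v_h+\rho_n$. ∎

### 6.5 Proof of Theorem 4

**Part (i).** The lower bound follows from Theorem 2 with normal errors. For the upper bound we may assume that the errors are symmetric.

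Local medians are a standard remedy for heavy-tailed noise (Brown, Cai and Zhou, 2008). Here their nonlinearity biases the covariance, so we smooth them at a scale adapted to the size of the curve.

Fix an odd $K\ge8/r$. The median of a block $\epsilon$ of $K$ errors has a bounded fourth moment, because $\mathbb P(|\operatorname{med}\epsilon|>t)\lesssim t^{-r(K+1)/2}$. With $\zeta$ standard normal in $\mathbb R^K$, let $\theta_a(y)=\mathbb E\operatorname{med}(y+a\zeta)$. For four blocks $y=(y^1,\dots,y^4)\in\mathbb R^{4K}$ define

$$
F(y)=\theta_A(y^2)\,\theta_A(y^4),\qquad A=1+|\operatorname{med}y^1|+|\operatorname{med}y^3|.
$$

**Lemma 4.** Let $z\in\mathbb R^{4K}$, and let $d$ be the larger of the ranges of the entries of $(z^1,z^2)$ and of $(z^3,z^4)$. For a vector $\epsilon$ of $4K$ errors,

$$
|\mathbb EF(z+\epsilon)-\overline{z^2}\;\overline{z^4}|\lesssim d^2,\qquad\|F(z+\epsilon)\|_2\lesssim1+|z|^2.
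$$

*Proof.* The median is 1-Lipschitz for the maximum norm. Hence $|F(z+\epsilon)|\lesssim(1+|z|+\sum_l|\operatorname{med}\epsilon^l|)^2$, which gives the second bound.

For $y\in\mathbb R^K$ let $g_a(y)=\mathbb E\theta_a(y+\epsilon^2)$. This function is 1-Lipschitz, odd and permutation invariant, and $g_a(y+c\mathbf 1)=g_a(y)+c$. So $g_a(0)=0$ and $\nabla g_a(0)=\mathbf 1/K$, *for every* $a$.

The second partial derivatives of $g_a$ are bounded by $1/a$, since $\partial_j\partial_k\theta_a(y)=a^{-1}\mathbb E[\zeta_k\,\partial_j\operatorname{med}(y+a\zeta)]$. If the entries of $y$ have range at most $d$, then

$$
|g_a(y)-\bar y|=|g_a(y-\bar y\mathbf 1)|\le e_a:=\min(d,K^2d^2/a).
$$

Given blocks 1 and 3, the mean of $F(z+\epsilon)$ is $g_A(z^2)g_A(z^4)$. Put $G=|\operatorname{med}\epsilon^1|+|\operatorname{med}\epsilon^3|$. Then $|\overline{z^2}|+|\overline{z^4}|\le A+2d+G$. As $A\ge1$,

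$$
|g_A(z^2)g_A(z^4)-\overline{z^2}\;\overline{z^4}|\le(A+2d+G)e_A+e_A^2\lesssim(1+G)d^2 .
$$

Taking expectations completes the proof. ∎

Let $h\ge4Kc_0/p$ be dyadic, and now put $m=\lfloor ph/(4Kc_0)\rfloor$. In each half of each cell choose $m$ disjoint groups of $2K$ design points, each group of diameter at most $2Kc_0/p$. Split every group into two blocks of size $K$.

For $u=(x,y)\in T$ and $l\le m$, evaluate $F$ at the observations of row $i$ as follows. Blocks 1 and 2 come from the $l$-th group in the left half of the cell of $x$. Blocks 3 and 4 come from the $l$-th group in the right half of the cell of $y$. Let $X_i(u)$ be the average over $l$, and use these statistics in (4).

Let $P_i(u)$ be the corresponding average of the products of the means of $Z_i$ over blocks 2 and 4. Its weights are constant on pairs of cells and satisfy (A1) to (A3), because $\gamma\le1$. Write

$$
X_i=P_i+R_i'+R_i'',\qquad R_i'=\mathbb E[X_i\mid Z_i]-P_i .
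$$

Lemma 4 and (9) give $\|R_i'(u)\|_1\lesssim p^{-\gamma}$, so that $|\mathbb EX_i(u)-\Gamma(u)|\lesssim h^\gamma$.

If $\Phi(t)=t^q$ with $q<4$, Lemma 4 and the conditional Jensen inequality give $\|X_i(u)-P_i(u)\|_{q/2}\lesssim1$. The sum in Lemma 3 is then $\lesssim\rho_n$.

In the other cases $Z$ has bounded fourth moments, so $\|R_i'(u)\|_2\lesssim1$. The $m$ summands of $X_i(u)$ are independent given $Z_i$, so $\|R_i''(u)\|_2\lesssim m^{-1/2}$. The sum in Lemma 3 is therefore at most a constant times

$$
\sum_{s\le S}\sqrt{\frac{2^s}{nm}}+\sum_{s\le S}\min\Big(p^{-\gamma},\sqrt{\frac{2^s}n}\Big)\lesssim\sqrt{\frac{\log n}{nph}}+\Big(\frac{\log n}{np}\Big)^{\frac\gamma{2\gamma+1}}.
$$

Here we used $\min(a,b)\le a^{1/(2\gamma+1)}b^{2\gamma/(2\gamma+1)}$. The choice $h\simeq\max(4Kc_0/p,(\log n/(np))^{1/(2\gamma+1)})$ proves (i).

**Part (ii).** Here $b_{n,p}\simeq n^{-1/2}$. Fix $D\ge1$, and put $\delta=Dn^{-1/2}$ and $M=\lfloor\delta^{-1/\gamma}\rfloor$. Let $g=0$ or $g=\delta\varphi_I$, with intervals $I$ as in (16). A constant $A\ge1$ will be chosen depending on $D$. The implied constants below depend on neither $A$ nor $D$.

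*The process.* Take random signs $W,W',W''$, a uniform index $J\in\{1,\dots,p\}$, a uniform $U\in[0,1]$ and variables $\xi_j\in\{0,\pm1\}$, all independent, with

$$
\mathbb P(\xi_j=\pm1)=\tfrac12\big(\nu_j\pm g(x_j)/A\big),\qquad\nu_j=A^{-2}\big(\tfrac1{4p}+g(x_j)^2\big).
$$

These probabilities are nonnegative for large $n$, because $\gamma>1$ implies $p\delta\to0$. The variable $A\xi_j$ has mean $g(x_j)$ and variance $1/(4p)$. Set

$$
B(x_j)=W'\big(\mathbf 1_{\{J<j\}}+\tfrac12\mathbf 1_{\{J=j\}}\big)+W\big(A\xi_j-g(x_j)\big).
$$

For $j<k$ we have $\mathbb E[B(x_j)B(x_k)]=(j-\frac12)/p=x_j$. Also $\mathbb EB(x_j)^2=(j-\frac34)/p+1/(4p)=x_j$. So $B$ has the Brownian covariance on the design, and it is uncorrelated with $W$.

Let $\Pi$ denote linear interpolation at the design points, with value zero at $0$ and constant on $[x_p,1]$. The bounded process $G(x)=W''\mathbf 1_{\{U\le x\}}$ also has the Brownian covariance. For a Brownian motion, the interpolant and the residual are independent. Hence $\Pi B+G-\Pi G$ has kernel $\min(x,y)$, and

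$$
Z=\kappa\big(W(1+g)+\Pi B+G-\Pi G\big)
$$

has kernel $\kappa^2\{(1+g(x))(1+g(y))+\min(x,y)\}$. For small $\kappa$ this lies in $\mathcal H_T(\gamma,L)$.

For each $x$ we have $|Z(x)|\le\kappa(5+A)$, and $|Z(x)|\le5\kappa$ except with probability at most $2\max_j\nu_j\to0$. Thus $Z\in\mathcal P_\Phi$ for large $n$, with $\kappa$ independent of $A$ and $D$.

*The errors.* Let $\epsilon=\kappa A\eta$, where the law $Q$ of $\eta$ on $\mathbb Z$ is given by $Q(k)=cA^{-r}2^{-|k|}$ for $k\ne0$. For a small $c$ independent of $A$, we have $Q(0)\ge1/2$ and $\mathbb E|\epsilon|^r\le\sigma^r$. The shifts $Q_\pm$ of $Q$ by $\pm1$ satisfy $Q_\pm(k)\le2Q(k)$ for $k\ne\pm1$. Consequently $\sum_kQ_\pm(k)^2/Q(k)\lesssim A^r$.

*The divergence.* Reveal $W,W',J$ for each curve. At the design points $G-\Pi G$ vanishes and $g$ cancels from the expression for $Z$. The data therefore reduce to $V_{i,j}=\xi_{i,j}+W_i\eta_{i,j}$. By symmetry of $Q$, these variables are independent of each other and of the revealed variables. Their laws are

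$$
Q_g=(1-\nu_j)Q+\tfrac12\big(\nu_j+g(x_j)/A\big)Q_++\tfrac12\big(\nu_j-g(x_j)/A\big)Q_- .
$$

We have $Q_0\ge Q/2$ and $|Q_g-Q_0|\le(\delta/A)(Q+Q_++Q_-)$. So (16) holds with $\chi_*\lesssim\delta^2A^{r-2}$, and its exponent is $\lesssim D^{2+1/\gamma}A^{r-2}\log n$.

Since $r<2$, we can choose $A$ so that this exponent is at most $(\log n)/(4\gamma)$. The right side of (16) then tends to zero. By (14), $\liminf\sqrt n\,\mathcal R_{n,p}\ge\kappa^2D/4$, and $D$ was arbitrary. ∎

### 6.6 Proof of Theorem 6

We use characteristic functions, as Belomestny, Trabs and Tsybakov (2019) do for Gaussian covariance matrices under unknown noise. Let $t=1/\sigma$. After taking half differences, the errors are symmetric, and their characteristic function at $t$ is

$$
\phi=|\mathbb Ee^{it\epsilon/2}|^2\ge\big(\tfrac34\cos\tfrac12-\tfrac14\big)^2>\tfrac17,
$$

where $\epsilon$ denotes an original error. We again write $Y,Z,\Gamma$ for the differenced model.

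The arrays $\sin(tY_{i,j})$ and $\cos(tY_{i,j})$ follow (2) with $\mu=0$ and the bounded processes $\phi\sin(tZ)$ and $\phi\cos(tZ)$. Their errors are bounded, and given $Z_i$ they are independent and centered. Let $G_s$ and $G_c$ be the uncentered second moment kernels of these two processes. Since $Z$ is Gaussian,

$$
G_\pm(x,y):=(G_c\pm G_s)(x,y)=\phi^2\exp\Big(-\frac{t^2}2\big(\Gamma(x,x)+\Gamma(y,y)\big)\pm t^2\Gamma(x,y)\Big).
$$

Hence $G_s,G_c\in\mathcal H_T(\gamma,L')$, with $L'$ depending only on $\gamma,L,\sigma$. The proof of Theorem 1 with $\Phi(z)=z^5$ and $r=2$ provides estimators $\hat G_\pm$ with risk $\lesssim b_{n,p}$.

Finally, $\Gamma=(2t^2)^{-1}\log(G_+/G_-)$ and $G_\pm\ge c:=e^{-2t^2L}/49$. The logarithm is Lipschitz on $[c,\infty)$, so

$$
\frac1{2t^2}\log\frac{\max(\hat G_+,c)}{\max(\hat G_-,c)}
$$

estimates $\Gamma$ with risk $\lesssim b_{n,p}$. ∎
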